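\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sharp Strichartz estimates for renormalised fermionic densities on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Strichartz estimates for fermionic systems on an arbitrary flat torus of dimension $d\ge2$, with the conserved spatial mean removed from the density. We find the optimal loss of derivatives, up to an $\varepsilon$, for every Lebesgue exponent and every Schatten exponent. The answer hinges on a new critical estimate in $L^{2+1/d}$. As an application, we improve the known results on Carleson's pointwise convergence problem for fermionic systems on tori.
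\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $A$ be a positive definite symmetric $d\times d$ matrix, and put $Q(\xi)=\xi\cdot A\xi$ and $e(s)=e^{2\pi is}$. After a linear change of variables, the Schr\"odinger flow on any flat torus takes the form
\[
Uf(t,x)=\sum_{\xi\in\Z^d}\widehat f(\xi)\,e(x\cdot\xi+tQ(\xi)),\qquad x\in\T^d=\R^d/\Z^d.
\]
The periodic Strichartz estimates for orthonormal systems are the inequalities
\begin{equation}\label{e:plain}
\bigg\|\sum_j\lambda_j|Uf_j|^2\bigg\|_{L^p([0,1]\times\T^d)}\lesssim N^\sigma\|\lambda\|_{\ell^\beta},
\end{equation}
where $(f_j)_j$ is orthonormal in $L^2(\T^d)$ and each $\widehat{f_j}$ is supported in $\Lambda_N=\{\xi\in\Z^d:|\xi|\le N\}$. Implicit constants may depend on $d$, $A$ and the exponents, and $\beta'$ is the H\"older conjugate of $\beta$.

On $\R^d$, such estimates were discovered by Frank--Lewin--Lieb--Seiringer \cite{FLLS} and extended by Frank--Sabin \cite{FS}. Boundary cases were treated by Bez--Kinoshita--Shiraki \cite{BKS}, and endpoint and critical cases more recently in \cite{HT,GHT}. Their main feature is that one may take $\beta>1$. This gives access to systems of infinitely many fermions, governed by the Hartree equation
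\[
i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma]
\]
for an operator $\gamma$ with density $\rho_\gamma$; see, for example, \cite{LS}.

On a torus there is a simple obstruction. If $(f_j)_j$ consists of all the exponentials with frequency in $\Lambda_N$ and $\lambda_j=1$, then the density is a constant of size $N^d$. Hence \eqref{e:plain} requires $\sigma\ge d/\beta'$, which is just the cost of bounding the total number of particles. However, the dynamics does not see this obstruction, because a constant added to $\rho_\gamma$ drops out of the commutator. The relevant quantity is the deviation of the density from its mean, and so one is led to
\begin{equation}\label{e:ren}
\bigg\|\sum_j\lambda_j\big(|Uf_j|^2-1\big)\bigg\|_{L^p([0,1]\times\T^d)}\lesssim N^\sigma\|\lambda\|_{\ell^\beta}.
\end{equation}
In this paper we determine when \eqref{e:ren} holds, up to the endpoint in $\sigma$.

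\subsection{Prior work on \eqref{e:plain} and \eqref{e:ren}}

For a single function, the theory begins with Bourgain \cite{Bo}. The decoupling theorem of Bourgain--Demeter gives
\begin{equation}\label{e:BD}
\|Uf\|_{L^{2(d+2)/d}([0,1]\times\T^d)}\lesssim_\varepsilon N^\varepsilon\|f\|_{L^2}
\end{equation}
whenever $\widehat f$ is supported in $\Lambda_N$. This is \cite[Theorem 2.4]{BD} for rectangular tori. For general $A$ it follows in the same way, by applying \cite[Theorem 2.2]{BD} to the graph of $Q$ and using periodicity in $x$.

Nakamura \cite{Na} initiated the study of \eqref{e:plain}, and showed that at $p=1+\frac2d$ the obstruction above is essentially the only one. The renormalised density was introduced by Hadama--Rout \cite{HR}. They showed that it satisfies better estimates on the circle, and used this to find the critical Schatten exponent for the cubic Schr\"odinger system there. They also showed that for $d\ge2$ renormalisation can yield only a limited improvement. As far as we are aware, the optimal range of \eqref{e:ren} was not known for any $d\ge2$.

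\subsection{The pointwise convergence problem}

Carleson's problem for fermions was posed by Bez--Lee--Nakamura \cite{BLN}. It asks for which $(\beta,s)$ one has
\begin{equation}\label{e:pw}
\lim_{t\to0}\rho_{\gamma(t)}(x)=\rho_{\gamma_0}(x)\quad\text{a.e.}
\end{equation}
for all data $\gamma_0$ in the space $\C^{\beta,s}$. Here $\gamma(t)$ is the free evolution, $\C^\beta$ is the Schatten class, and $\|\gamma\|_{\C^{\beta,s}}=\|\langle\nabla\rangle^s\gamma\langle\nabla\rangle^s\|_{\C^\beta}$. On $\R^d$, sharp maximal estimates for $s\ge\frac d4$ are due to \cite{BKS}, and Jeong--Ko--Shiraki \cite{JKS} found necessary conditions at lower regularity. We do not close the Euclidean gap described in \cite{JKS}.

On the square torus with $d\ge2$, the single-particle threshold is $\frac d{d+2}$. Sufficiency is due to Compaan--Luc\`a--Staffilani \cite{CLS}, and necessity to Gottlieb Fenves--Tan \cite{FT} and Cen--Gao--Zhang \cite{CGZ}. For systems, Bhimani--Choudhary \cite{BC} proved a maximal estimate for $\beta\le2$, and deduced \eqref{e:pw} for $\beta<2$, under the condition $s>\frac d4+\frac d{2(d+2)}$.

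\section{Main new results}

Throughout, $d\ge2$, $N\ge4$ and $L=\log N$. For a matrix $\gamma$ indexed by $\Lambda_N$, we write
\[
\rho_\gamma(t,x)=\sum_{\xi,\eta}\gamma(\xi,\eta)\,e\big(x\cdot(\xi-\eta)+t(Q(\xi)-Q(\eta))\big),\qquad\widetilde\rho_\gamma=\rho_\gamma-\tr\gamma.
\]
If $\gamma$ has eigenvectors $\widehat{f_j}$ and eigenvalues $\lambda_j$, then $\widetilde\rho_\gamma$ is the function in \eqref{e:ren}. Every matrix is a combination, with coefficients $\pm1,\pm i$, of four positive matrices of no larger Schatten norm. So \eqref{e:ren} is equivalent to
\begin{equation}\label{e:main}
\|\widetilde\rho_\gamma\|_{L^p([0,1]\times\T^d)}\lesssim N^\sigma\|\gamma\|_{\C^\beta}\quad\text{for all }\gamma.
\end{equation}

\subsection{Strichartz estimates}

\begin{theorem}\label{t:range}
Let $1\le p,\beta\le\infty$ and
\[
\sigma(p,\beta)=\max\Big\{d-\frac{d+2}p,\ \ \frac{d-1}{\beta'},\ \ \frac d{\beta'}-\frac1p,\ \ \frac d{\beta'}-\frac12\Big\}.
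\]
On every flat torus, \eqref{e:main} holds if $\sigma>\sigma(p,\beta)$ and fails if $\sigma<\sigma(p,\beta)$.
\end{theorem}

The first three expressions coincide when $p=\beta'=2+\frac1d$. This is the critical case, and here we obtain a logarithmic bound.

\begin{theorem}\label{t:crit}
Let $p=2+\frac1d$. On every flat torus,
\[
\|\widetilde\rho_\gamma\|_{L^p([0,1]\times\T^d)}\lesssim(\log N)^4\,N^{\frac{d-1}p}\,\|\gamma\|_{\C^{p'}}.
\]
\end{theorem}

\begin{remarks}
(i) At these exponents, \eqref{e:plain} requires the loss $N^{d/p}$. Interpolating \eqref{e:BD} with the elementary $L^2$ and $L^\infty$ bounds in Section \ref{s:range} gives only $N^{(d-1/2)/p+\varepsilon}$ in \eqref{e:main}. Theorem \ref{t:crit} itself does not use decoupling.

(ii) Summing \eqref{e:main} over dyadic $N$ gives
\[
\|\widetilde\rho_\gamma\|_{L^p}\lesssim\|\langle\nabla\rangle^\sigma\gamma\|_{\C^\beta}+\|\gamma\langle\nabla\rangle^\sigma\|_{\C^\beta}\qquad(\sigma>\sigma(p,\beta)).
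\]
When $\sigma<d/\beta'$, the right-hand side is finite for some positive operators of infinite trace.
\end{remarks}

\subsection{Maximal-in-time estimates and pointwise convergence}

For $1\le\beta<\infty$, let
\[
\frac1{p(\beta)}=\min\Big\{\frac{\beta+d-1}{(d+2)\beta},\ \frac d{(d+1)\beta}\Big\},\qquad s(\beta)=\frac d2\Big(1-\frac1{p(\beta)}\Big).
\]

\begin{theorem}\label{t:max}
If $s>s(\beta)$, then on every flat torus
\begin{equation}\label{e:max}
\Big\|\sup_{0\le t\le1}|\rho_\gamma(t,\cdot)|\Big\|_{L^{p(\beta)}(\T^d)}\lesssim\|\gamma\|_{\C^{\beta,s}},
\end{equation}
and \eqref{e:pw} holds for every $\gamma_0\in\C^{\beta,s}$. The estimate \eqref{e:max} fails if $s<s(\beta)$.
\end{theorem}

We have $s(1)=\frac d{d+2}$ and $s(2)=\frac d4+\frac d{4(d+1)}$, and $s(\beta)$ is increasing. So Theorem \ref{t:max} improves on \cite{BC} for every $\beta\le2$. For $\beta>1$ we do not claim that $s(\beta)$ is the optimal threshold for \eqref{e:pw}.

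\section{Lattice lines and outline of the proof of Theorem \ref{t:crit}}

Let $\D$ contain one vector from each pair $\pm n$ of primitive integer vectors with $|n|\le2N$. We call $\gamma$ an \emph{$n$-matrix} if $\gamma(\xi,\eta)=0$ whenever $\xi-\eta\notin\Z n$. These are the matrices that are block diagonal with respect to the lattice lines in direction $n$.

For any $\gamma$, let $\Pi_n\gamma$ be the matrix obtained by keeping only the entries with $\xi-\eta\in\Z n\setminus\{0\}$. Then
\begin{equation}\label{e:lines}
\widetilde\rho_\gamma=\sum_{n\in\D}\rho_{\Pi_n\gamma},
\end{equation}
and the summands have disjoint spectra in $x$. The size of each summand is governed by
\[
m(n)=\#\{\xi\in\Z^d:|\xi|\le2N,\ |\xi\cdot An|\le1\}.
\]
By taking differences, we see that $\xi\cdot An$ lies in a given unit interval for at most $m(n)$ points $\xi\in\Lambda_N$. Theorem \ref{t:crit} rests on the following two facts.

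\begin{proposition}\label{p:line}
For every $n\in\D$ and every $n$-matrix $\gamma$,
\begin{align}
\|\widetilde\rho_\gamma\|_{L^2([0,1]\times\T^d)}&\lesssim m(n)^{1/2}\|\gamma\|_{\C^2},\label{e:L2}\\
\|\widetilde\rho_\gamma\|_{L^3([0,1]\times\T^d)}&\lesssim L^4m(n)^{1/3}\|\gamma\|_{\C^{3/2}}.\label{e:L3}
\end{align}
\end{proposition}

\begin{lemma}\label{l:count}
We have $m(n)\lesssim N^{d-1}$ for all $n\in\D$. Moreover, for $1\le h\le N$,
\[
\#\{n\in\D:m(n)\ge N^{d-1}/h\}\lesssim Lh^d.
\]
\end{lemma}

When we sum over the directions with $m(n)\sim N^{d-1}/h$, we gain $h^{-1/2}$ in $L^2$ and lose $h^{(d-1)/3}$ in $L^3$. These two effects cancel exactly at $p=2+\frac1d$.

The main work lies in \eqref{e:L3}. We follow the high--low scheme of Guth--Maldague--Wang \cite{GMW}, with C\'ordoba's biorthogonality \cite{Co} and a broad--narrow reduction in the style of \cite{BG}. In \cite{GMW} one discards wave packets of large amplitude. Here we instead discard the spectral subspaces on which block-diagonal truncations of $\gamma$ are large. The Pauli principle $0\le\gamma\le1$ shows that the discarded part is pointwise small, somewhat as in Rumin's argument \cite{Ru}. What remains has small Hilbert--Schmidt norm, and this is where orthonormality produces a gain.

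\section{Proof of Proposition \ref{p:line}}

\subsection{Reduction to one spatial variable}

Fix $n$ and write $m=m(n)$, $D=Q(n)$ and $a_\xi=\xi\cdot An/D$. Then $D\gtrsim1$, $|a_\xi|\lesssim N$ and $a_{\xi+n}=a_\xi+1$. Also, $Q(\xi)-Q(\eta)=D(a_\xi^2-a_\eta^2)$ whenever $\xi-\eta\in\Z n$.

For $z=(t,y)\in\R^2$, define $u_z\in\ell^2(\Lambda_N)$ by $u_z(\xi)=e(-a_\xi y-Da_\xi^2t)$. For an $n$-matrix $\gamma$, put
\[
R_\gamma(z)=\langle\gamma u_z,u_z\rangle=\sum_{\xi,\eta}\gamma(\xi,\eta)\,e\big((a_\xi-a_\eta)y+D(a_\xi^2-a_\eta^2)t\big).
\]
This function is $1$-periodic in $y$, and $\rho_\gamma(t,x)=R_\gamma(t,n\cdot x)$. Since $x\mapsto n\cdot x$ maps Haar measure to Haar measure, it suffices to estimate $R_\gamma-\tr\gamma$ on $[0,1]^2$.

For a half-open interval $I$, let $P_I$ be the coordinate projection onto $\{\xi:a_\xi\in I\}$. The $n$-matrices form a $*$-algebra which contains every $P_I$ and is closed under the functional calculus. If $|I|\le1$, then $P_I\gamma P_I$ is diagonal for every $n$-matrix $\gamma$.

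The zeroth Fourier coefficient of $R_\gamma$ in $y$ is $\tr\gamma$. For $j\ne0$, the $j$th coefficient is
\[
\sum_\eta\gamma(\eta+jn,\eta)\,e\big(t(2j\,\eta\cdot An+j^2D)\big).
\]
At most $m$ of these time frequencies lie in any unit interval. Majorise the indicator function of a unit time interval by a Schwartz function with compactly supported Fourier transform, and apply Schur's test. This shows that the square of the $L^2$ norm of the sum on that interval is $O(m\sum_\eta|\gamma(\eta+jn,\eta)|^2)$. Summing over $j$ and over unit squares gives
\begin{equation}\label{e:L2w}
\int_{\R^2}|R_\gamma(z)-\tr\gamma|^2(1+|z|)^{-10}\,dz\lesssim m\|\gamma\|_{\C^2}^2.
\end{equation}
In particular, \eqref{e:L2} holds.

Replacing every $a_\xi$ by $a_\xi-c$ amounts to the shear $y\mapsto y+2Dct$. By periodicity, the shear preserves the measure of level sets in $[0,1]^2$. The proof of \eqref{e:L2w} is also unaffected. We may therefore make such a translation when convenient.

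\subsection{A bilinear level set estimate}

Let $\ell\lesssim N$ be a power of two. In this subsection, $I$ and $I'$ are intervals of length $\ell$ whose distance lies in $[\ell,2\ell]$. After a translation, both are contained in $[-4\ell,4\ell]$.

\begin{lemma}\label{l:local}
Partition $I$ and $I'$ into intervals $\tau$ of length $\delta\ge1$. Let $G$ be an $n$-matrix, and suppose that $\Gamma=\sum_\tau P_\tau G^*GP_\tau$ has trace at most $r$. If $\Omega=\{z\in[0,1]^2:R_\Gamma(z)>2r\}$, then
\[
\int_\Omega\|GP_Iu_z\|^2\,\|GP_{I'}u_z\|^2\,dz\lesssim m\|\Gamma\|_{\C^2}^2.
\]
\end{lemma}

\begin{proof}
Fix a real Schwartz function $\varphi$ on $\R^2$ with $\varphi\ge1$ on $[0,1]^2$ and with $\widehat\varphi$ compactly supported. Tile $\R^2$ by rectangles $B$ with side $(D\ell\delta)^{-1}$ in $t$ and side $\delta^{-1}$ in $y$. Let $\varphi_B$ be the copy of $\varphi$ adapted to $B$. Its spectrum lies in a fixed dilate of
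\[
B^*=[-D\ell\delta,D\ell\delta]\times[-\delta,\delta].
\]
Put $v_\tau(z)=GP_\tau u_z$, so that $R_\Gamma=\sum_\tau\|v_\tau\|^2$.

Let $\tau\subset I$ and $\tau'\subset I'$ have centres $c$ and $c'$. The vector-valued function $\varphi_B\,v_\tau\otimes v_{\tau'}$ has spectrum in
\[
-\big(D(c^2+c'^2),\,c+c'\big)+CB^*.
\]
Suppose that two of these sets meet. Then the corresponding values of $c+c'$ agree up to $O(\delta)$, and those of $(c-c')^2=2(c^2+c'^2)-(c+c')^2$ agree up to $O(\ell\delta)$. Since $c-c'$ has a fixed sign and modulus at least $\ell$, both centres agree up to $O(\delta)$. So the sets have bounded overlap, and Plancherel's theorem gives
\begin{equation}\label{e:cordoba}
\int_B\|GP_Iu_z\|^2\|GP_{I'}u_z\|^2\,dz\le\int\Big\|\sum_{\tau,\tau'}\varphi_B\,v_\tau\otimes v_{\tau'}\Big\|^2\lesssim\int R_\Gamma^2\,\varphi_B^2.
\end{equation}

The function $F=R_\Gamma-\tr\Gamma$ has spectrum in $CB^*$. If $B$ meets $\Omega$, then $F>r$ somewhere on $B$, so Bernstein's inequality gives
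\[
r^2|B|\le|B|\,\|F\varphi_B\|_\infty^2\lesssim\int F^2\varphi_B^2.
\]
As $R_\Gamma\le|F|+r$, the right-hand side of \eqref{e:cordoba} is $O(\int F^2\varphi_B^2)$ for such $B$. These rectangles meet $[0,1]^2$ and have sides $O(1)$, so $\sum_B\varphi_B^2\lesssim(1+|z|)^{-10}$. We conclude by applying \eqref{e:L2w} to $\Gamma$.
\end{proof}

\begin{lemma}\label{l:bil}
Let $\gamma$ be an $n$-matrix which is an orthogonal projection. Put $P=P_I+P_{I'}$ and $r=\tr(P\gamma P)$. If $H>4r$, then the set
\[
X=\{z\in[0,1]^2:\|\gamma P_Iu_z\|^2\ge H,\ \|\gamma P_{I'}u_z\|^2\ge H\}
\]
satisfies $H^3|X|\lesssim L^3mr^2$.
\end{lemma}

\begin{proof}
We may assume $r>0$. Let $\mathcal P_k$ be the partition of $I\cup I'$ into intervals of length $2^{-k}\ell$. Let $k_*\lesssim L$ be the least $k\ge0$ for which this length is at most $1$. Set
\[
\theta=16(k_*+1)^2r/H.
\]
Starting from $G_{k_*+1}=\gamma P$, define for $k=k_*,\dots,0$
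\[
T_k=\sum_{\tau\in\mathcal P_k}P_\tau G_{k+1}^*G_{k+1}P_\tau,\qquad E_k=\mathbf 1_{[0,\theta]}(T_k),\qquad G_k=G_{k+1}E_k.
\]
All of these are $n$-matrices. Moreover, $\|G_k\|\le1$ and $\tr G_k^*G_k\le r$. The projection $E_k$ commutes with $P_\tau$ for $\tau\in\mathcal P_k$, and hence with $P_I$ and $P_{I'}$. Therefore
\[
\Gamma_k:=\sum_{\tau\in\mathcal P_k}P_\tau G_k^*G_kP_\tau=E_kT_k.
\]
It follows that $0\le\Gamma_k\le T_k$, $\Gamma_k\le\theta$ and $\tr\Gamma_k\le r$. In particular,
\begin{equation}\label{e:HS}
\|\Gamma_k\|_{\C^2}^2\le\theta r.
\end{equation}

We need two pointwise bounds. First, $T_{k_*}$ is diagonal, and each interval of $\mathcal P_k$ is the union of two intervals of $\mathcal P_{k+1}$. Hence
\begin{equation}\label{e:grow}
R_{T_{k_*}}=r,\qquad R_{T_k}\le2R_{\Gamma_{k+1}}\quad(k<k_*).
\end{equation}
Second, $\|G_{k+1}\|\le1$ and $1-E_k\le T_k/\theta$. Hence, for $J\in\{I,I'\}$,
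\begin{equation}\label{e:pauli}
\|(G_{k+1}-G_k)P_Ju_z\|^2\le\|(1-E_k)u_z\|^2\le\theta^{-1}R_{T_k}(z).
\end{equation}

Now let $z\in X$. Let $k$ be the largest index in $\{0,\dots,k_*\}$ with $R_{\Gamma_k}(z)>2r$, and put $k=0$ if there is no such index. By \eqref{e:grow}, we have $R_{T_j}(z)\le4r$ for all $j\ge k$. Then \eqref{e:pauli} gives
\[
\|(\gamma P-G_k)P_Ju_z\|\le2(k_*+1)(r/\theta)^{1/2}=\tfrac12H^{1/2},
\]
and so
\begin{equation}\label{e:survive}
\|G_kP_Iu_z\|^2\ge H/4,\qquad\|G_kP_{I'}u_z\|^2\ge H/4.
\end{equation}
If $k=0$, then \eqref{e:survive} gives $R_{\Gamma_0}(z)\ge H/2>2r$. Thus $R_{\Gamma_k}(z)>2r$ in every case. Since $R_{\Gamma_{k_*}}\le r$, we have $k<k_*$, and so $2^{-k}\ell>1$.

Let $X_k$ be the set of points of $X$ with this value of $k$. By \eqref{e:survive}, Lemma \ref{l:local} and \eqref{e:HS},
\[
H^2|X_k|\lesssim m\|\Gamma_k\|_{\C^2}^2\le m\theta r\lesssim L^2mr^2/H.
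\]
Summing over $k$ completes the proof.
\end{proof}

\subsection{Proof of \eqref{e:L3}}

Suppose first that the $n$-matrix $\gamma$ is an orthogonal projection of rank $r\ge1$. Put $v_J=\gamma P_Ju_z$. By a \emph{window} of size $\ell$, a power of two, we mean an interval $[j\ell,(j+2)\ell)$ with $j\in\Z$. Choose a power of two $1\le\ell_0\lesssim N$ such that $[-\ell_0,\ell_0)$ contains every $a_\xi$, and let $K=1+\log_2\ell_0$.

Suppose that $R_\gamma(z)>H\ge H_0:=1024K^2r$. We construct a decreasing sequence of windows, starting from $[-\ell_0,\ell_0)$. Given a window $J$ of size at least $1$, call one of its four quarters $I$ \emph{large} if $\|v_I\|\ge\|v_J\|/(8K)$.
\begin{itemize}
\item If two non-adjacent quarters are large, we stop.
\item Otherwise the large quarters lie in a window $J'\subset J$ of half the size, and $\|v_{J'}\|\ge(1-\frac1{4K})\|v_J\|$. We continue with $J'$.
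\end{itemize}
There are at most $K$ steps, so every window in the sequence satisfies $\|v_J\|^2\ge\frac9{16}H>r$. On the other hand, a window $J$ of length $1$ has $\|v_J\|^2=\tr(P_J\gamma P_J)\le r$. So the process must stop. This gives dyadic intervals $I,I'$ of a common length $\ell$, at distance between $\ell$ and $2\ell$, with
\[
\|v_I\|^2,\ \|v_{I'}\|^2\ge H/(128K^2)>4r.
\]

For each of the $O(L)$ possible lengths, these pairs of intervals have bounded overlap. So the corresponding traces in Lemma \ref{l:bil} sum to $O(r)$, and their squares sum to $O(r^2)$. That lemma now yields
\[
H^3\,|\{z\in[0,1]^2:R_\gamma(z)>H\}|\lesssim L^{10}mr^2\qquad(H\ge H_0).
\]
Since $0\le R_\gamma\le\#\Lambda_N$, only $O(L)$ dyadic values of $H$ occur. On the set where $R_\gamma\le H_0$ we use \eqref{e:L2}. Altogether,
\[
\int_{[0,1]^2}|R_\gamma-r|^3\lesssim H_0\,mr+L^{11}mr^2\lesssim L^{11}mr^2.
\]

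Next, let $\gamma$ be a positive $n$-matrix with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and write $\gamma=\int_0^\infty\mathbf 1_{(s,\infty)}(\gamma)\,ds$. By Minkowski's and H\"older's inequalities,
\[
\|R_\gamma-\tr\gamma\|_{L^3}\lesssim L^{11/3}m^{1/3}\sum_j\lambda_j\big(j^{2/3}-(j-1)^{2/3}\big)\lesssim L^4m^{1/3}\|\gamma\|_{\C^{3/2}}.
\]
A general $n$-matrix splits into four positive $n$-matrices, and \eqref{e:L3} follows.\qed

\section{Proof of Theorem \ref{t:crit}}

\subsection{Proof of Lemma \ref{l:count}}

Let $\mathcal B=\{\xi\in\R^d:|\xi|\le2N,\ |\xi\cdot An|\le1\}$. Let $V$ be the span of $\mathcal B\cap\Z^d$, and let $\nu=\dim V$. Any $\nu$ independent points of $\mathcal B\cap\Z^d$ span a parallelepiped in $\nu\mathcal B$, and this parallelepiped contains a fundamental domain for $\Z^d\cap V$. The translates of that domain by the points of $\mathcal B\cap\Z^d$ are disjoint and lie in $(\nu+1)\mathcal B$. Hence
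\[
m(n)\lesssim\frac{\operatorname{vol}_\nu(\mathcal B\cap V)}{\operatorname{covol}(\Z^d\cap V)}.
\]
The covolume is at least $1$, and there are three cases.
\begin{itemize}
\item If $\nu\le d-2$, then $m(n)\lesssim N^{d-2}$.
\item If $\nu=d$, then $m(n)\lesssim N^{d-1}/|n|$.
\item If $\nu=d-1$, then $V=k^\perp$ for a primitive $k\in\Z^d$, and the covolume is $|k|$. With $\pi_V$ the orthogonal projection onto $V$,
\[
m(n)\lesssim\frac{N^{d-1}}{|k|}\min\Big\{1,\frac1{N|\pi_VAn|}\Big\}.
\]
\end{itemize}
In each case $m(n)\lesssim N^{d-1}$.

Now suppose that $m(n)\ge N^{d-1}/h$. Since $\#\D\lesssim N^d$, we may assume that $h$ is at most a small multiple of $N$. This excludes the first case. The second case forces $|n|\lesssim h$, and so accounts for $O(h^d)$ directions.

In the third case, $|k|\lesssim h$ and $|\pi_VAn|\lesssim h/(N|k|)$. If $|n|\sim M$, it follows that the lines $\R n$ and $\R A^{-1}k$ make an angle $O(h/(N|k|M))$. Distinct directions $n,n'\in\D$ of size $\sim M$ make an angle $\gtrsim M^{-2}$, because $|n\wedge n'|\ge1$. So, for given $k$ and $M$, the number of possible $n$ is
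\[
O\Big(1+\Big(\frac{hM}{N|k|}\Big)^{d-1}\Big).
\]
Summing over dyadic $M\le2N$ gives $O(L+(h/|k|)^{d-1})$. Summing over $0<|k|\lesssim h$ then gives $O(Lh^d)$.\qed

\subsection{Summing over directions}

Let $\mathcal E\subset\D$ be a set of $\mathcal N$ directions, each with $m(n)\le m$, and put $T\gamma=\sum_{n\in\mathcal E}\rho_{\Pi_n\gamma}$. By \eqref{e:L2} and orthogonality in $x$,
\begin{equation}\label{e:T2}
\|T\gamma\|_{L^2}\lesssim m^{1/2}\|\gamma\|_{\C^2}.
\end{equation}

For the $L^3$ bound we use complex interpolation twice; the first use is the familiar almost-orthogonality argument of \cite{TVV}. Let $S_n$ be the Fourier projection in $x$ onto $\Z n\setminus\{0\}$. It is a difference of two averaging operators, so it has norm at most $2$ on $L^\infty$. Thus $(F_n)_n\mapsto\sum_nS_nF_n$ is bounded from $\ell^2L^2$ to $L^2$ and from $\ell^1L^\infty$ to $L^\infty$. It is therefore bounded from $\ell^{3/2}L^3$ to $L^3$.

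Similarly, $\Pi_n$ is a difference of two block-diagonal truncations, so it has norm at most $2$ on $\C^1$. The map $\gamma\mapsto(\Pi_n\gamma)_{n\in\mathcal E}$ thus has norm at most $2\mathcal N$ from $\C^1$ to $\ell^1\C^1$. It has norm at most $1$ from $\C^2$ to $\ell^2\C^2$. Its norm from $\C^{3/2}$ to $\ell^{3/2}\C^{3/2}$ is therefore $O(\mathcal N^{1/3})$.

Combining these two facts with \eqref{e:L3}, we obtain
\begin{equation}\label{e:T3}
\|T\gamma\|_{L^3}\lesssim\Big(\sum_{n\in\mathcal E}\|\rho_{\Pi_n\gamma}\|_{L^3}^{3/2}\Big)^{2/3}\lesssim L^4(m\mathcal N)^{1/3}\|\gamma\|_{\C^{3/2}}.
\end{equation}
Now interpolate \eqref{e:T2} and \eqref{e:T3}, giving the latter the weight $\frac3{2d+1}$. With $p=2+\frac1d$, this yields
\[
\|T\gamma\|_{L^p}\lesssim L^{\frac{12}{2d+1}}\big(m\,\mathcal N^{1/d}\big)^{1/p}\|\gamma\|_{\C^{p'}}.
\]

By Lemma \ref{l:count}, we may partition $\D$ into classes indexed by dyadic $h\in[1,N]$, with $m\lesssim N^{d-1}/h$ and $\mathcal N\lesssim Lh^d$ for each class. The last class takes all the remaining directions. Then $m\,\mathcal N^{1/d}\lesssim L^{1/d}N^{d-1}$, uniformly in $h$. Summing over the $O(L)$ classes in \eqref{e:lines} proves the theorem, since $1+\frac{13}{2d+1}\le4$.\qed

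\section{Proof of Theorem \ref{t:range}}\label{s:range}

\subsection{Sufficient conditions}

We use the coordinates $(\frac1p,\frac1{\beta'})\in[0,1]^2$, and set
\[
\mathsf B=\Big(\frac d{d+2},0\Big),\qquad\mathsf C=\Big(\frac d{2d+1},\frac d{2d+1}\Big),\qquad\mathsf H=\Big(\frac12,\frac12\Big).
\]
The function $\sigma(p,\beta)$ is affine on each of four convex polygons, which cover the square:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l}
$\sigma(p,\beta)$&vertices\\\hline
$d-\frac{d+2}p$&$(0,0),\ \mathsf B,\ \mathsf C,\ (0,1)$\\
$\frac{d-1}{\beta'}$&$\mathsf B,\ (1,0),\ (1,\frac12),\ \mathsf H,\ \mathsf C$\\
$\frac d{\beta'}-\frac1p$&$(0,1),\ \mathsf C,\ \mathsf H,\ (\frac12,1)$\\
$\frac d{\beta'}-\frac12$&$\mathsf H,\ (1,\frac12),\ (1,1),\ (\frac12,1)$
\end{tabular}
\end{center}
By complex interpolation, it suffices to prove \eqref{e:main} with $\sigma=\sigma(p,\beta)+\varepsilon$ at the vertices.
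\begin{itemize}
\item At $(0,1)$ and $(0,0)$, use $|\widetilde\rho_\gamma|\le2\#\Lambda_N\|\gamma\|_{\C^\infty}$.
\item At $\mathsf B$, use \eqref{e:BD} and the triangle inequality. The vertex $(1,0)$ follows by H\"older's inequality.
\item At $\mathsf C$, use Theorem \ref{t:crit}.
\item At $\mathsf H$, use \eqref{e:T2} with $\mathcal E=\D$ and $m\sim N^{d-1}$. The vertices $(1,\frac12)$, $(\frac12,1)$ and $(1,1)$ follow from H\"older's inequality and $\|\gamma\|_{\C^2}\lesssim N^{d/2}\|\gamma\|_{\C^\infty}$.
\end{itemize}

\subsection{Necessary conditions}

Assume that \eqref{e:main} holds.

\subsection*{Condition 1}
Let $\gamma$ be the projection onto the constant vector in $\ell^2(\Lambda_N)$. For a small constant $c>0$, we have $\rho_\gamma\gtrsim N^d$ when $|x|\le c/N$ and $0\le t\le c/N^2$. Since $\tr\gamma=1$, it follows that $\sigma\ge d-\frac{d+2}p$.

\medskip
The other three conditions come from weighted shifts. Let $e_1$ be the first coordinate vector and $\omega=2Ae_1$. Given $\Sigma\subset\Lambda_{N-1}$ and signs $(c_\eta)_{\eta\in\Sigma}$, define $\gamma(\eta+e_1,\eta)=c_\eta$, with all other entries zero. This is a partial isometry of trace zero, and
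\[
\|\gamma\|_{\C^\beta}=(\#\Sigma)^{1/\beta},\qquad|\widetilde\rho_\gamma(t,x)|=\Big|\sum_{\eta\in\Sigma}c_\eta\,e(t\,\omega\cdot\eta)\Big|.
\]
We split $\Lambda_{N-1}$ into the $O(N)$ slabs $\Sigma_j=\{\eta\in\Lambda_{N-1}:j\le10\,\omega\cdot\eta<j+1\}$. For $t\in[0,1]$,
\begin{equation}\label{e:slab}
\Big|\sum_{\eta\in\Sigma_j}e(t\,\omega\cdot\eta)\Big|\ge\cos(\pi/5)\,\#\Sigma_j.
\end{equation}

\subsection*{Condition 2}
Let $\Sigma$ be the largest slab, so that $\#\Sigma\gtrsim N^{d-1}$, and take $c_\eta=1$. By \eqref{e:slab}, we get $\sigma\ge\frac{d-1}{\beta'}$.

\subsection*{Condition 3}
Take $\Sigma=\Lambda_{N-1}$ and $c_\eta=1$. Then $|\widetilde\rho_\gamma|\gtrsim N^d$ for $0\le t\le c/N$, so $\sigma\ge\frac d{\beta'}-\frac1p$.

\subsection*{Condition 4}
Take $\Sigma=\Lambda_{N-1}$, and give each slab an independent random sign. By Khintchine's inequality, \eqref{e:slab} and the Cauchy--Schwarz inequality,
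\[
\mathbb E\|\widetilde\rho_\gamma\|_{L^1}\gtrsim\Big(\sum_j(\#\Sigma_j)^2\Big)^{1/2}\gtrsim N^{d-\frac12}.
\]
Hence $\sigma\ge\frac d{\beta'}-\frac12$. This completes the proof of Theorem \ref{t:range}.\qed

\section{On the pointwise convergence problem}

We now prove Theorem \ref{t:max}. Write $p=p(\beta)$. The point $(\frac1p,\frac1{\beta'})$ lies on the broken line joining $\mathsf B$, $\mathsf C$ and $(0,1)$, so $\sigma(p,\beta)=d-\frac{d+2}p$.

Let $\gamma$ be indexed by $\Lambda_N$. The time frequencies of $\widetilde\rho_\gamma$ are $O(N^2)$, so Bernstein's inequality gives
\[
\sup_{0\le t\le1}|\widetilde\rho_\gamma(t,x)|^p\lesssim N^2\int_\R|\widetilde\rho_\gamma(t,x)|^p(1+|t|)^{-2}\,dt.
\]
A translation in time conjugates $\gamma$ by a unitary matrix, so Theorem \ref{t:range} applies on every unit time interval. Also, $|\tr\gamma|\lesssim N^{d/\beta'}\|\gamma\|_{\C^\beta}$, and $\frac d{\beta'}\le d-\frac dp$ because $p\ge\beta$. Since $d-\frac dp=2s(\beta)$, we obtain
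\begin{equation}\label{e:maxloc}
\|\rho_\gamma\|_{L^p_xL^\infty_t}\lesssim N^{2s(\beta)+\varepsilon}\|\gamma\|_{\C^\beta}.
\end{equation}

Next, let $\gamma$ be any finitely supported matrix on $\Z^d$. By splitting $\langle\nabla\rangle^s\gamma\langle\nabla\rangle^s$ into four positive parts, we may assume that $\gamma\ge0$. Let $\Delta_k$, $k\ge0$, be the coordinate projections onto the dyadic shells. The triangle inequality gives
\[
\rho_\gamma^{1/2}\le\sum_k\rho_{\Delta_k\gamma\Delta_k}^{1/2},
\]
and we have $\|\Delta_k\gamma\Delta_k\|_{\C^\beta}\lesssim2^{-2sk}\|\gamma\|_{\C^{\beta,s}}$. Taking norms in $L^{2p}_xL^\infty_t$ and using \eqref{e:maxloc} proves \eqref{e:max} for $s>s(\beta)$.

Finitely supported matrices are dense in $\C^{\beta,s}$. So $\gamma_0\mapsto\rho_{\gamma_0}$ extends to a bounded linear map from $\C^{\beta,s}$ to $L^p(\T^d;C[0,1])$. As in \cite{BLN,BKS}, this approximation defines the density of $\gamma(t)$. For almost every $x$ the density is continuous in $t$, and the same argument applies to negative times. This proves \eqref{e:pw}.

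Finally, the projection in Condition 1 has $\|\gamma\|_{\C^{\beta,s}}\sim N^{2s}$ and $\|\rho_\gamma(0,\cdot)\|_{L^p}\gtrsim N^{d-d/p}$. So \eqref{e:max} fails when $s<s(\beta)$.\qed

\end{document}
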